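\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lm}{\mathrm{lm}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newenvironment{proof}{\par\noindent{\bf Proof}\ \ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf Minimal Involutive Bases Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we reconsider the theorem of Gerdt and Blinkov that their
algorithm computes a minimal involutive basis for any constructive involutive
division. For the algorithm as printed the theorem is false: on three inputs
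of three polynomials each, the output is, respectively, not minimal, not
involutive and not autoreduced. We make one change for each failure, keeping
the involutive chain criterion and the record of treated prolongations. For
the revised algorithm we give a short proof of the theorem, with the original
hypotheses and conclusion. The proof rests on the invariant that every leading
monomial in the intermediate basis is the lowest monomial of the current
monomial ideal that its predecessors do not divide involutively. Apart from
the definitions it uses only Dickson's lemma.
\end{abstract}

\section{Introduction}

Involutive bases are Gr\"obner bases in which every element may be multiplied
only by some of the variables. They go back to the work of Janet~\cite{Janet}
on differential equations, and were brought into commutative algebra by
Zharkov and Blinkov~\cite{ZB}. Gerdt and Blinkov axiomatized the choice of
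variables as an involutive division~\cite{GB1}, and then designed the
algorithm {\bf MinimalInvolutiveBasis}~\cite{GB2}. The main result
of~\cite{GB2}, Theorem~5.7, concerns this algorithm with a constructive
division. It asserts that a minimal involutive basis is computed whenever the
division is noetherian, and also whenever the ordering is degree compatible
and the basis is finite.

The proof in~\cite{GB2} draws on the theory of partial involutivity
from~\cite{GB1}, on the analysis of two other completion algorithms, and on a
comparison of different completions of the intermediate basis. The later
variants in~\cite{G99,G05} refer to its arguments, and~\cite{BHS} in turn
relies on~\cite{G05}. Seiler~\cite{Seiler} extended the involutive theory to
algebras of solvable type. One can also obtain the minimal basis indirectly,
by completing a reduced Gr\"obner basis~\cite{GB2} or by pruning a larger
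involutive basis~\cite{GHA}, but this says nothing about the direct algorithm.

In the present paper we first show that the theorem cannot be proved for the
algorithm as printed, since it fails already for Janet and Pommaret divisions.
We have not found these failures recorded, although Gerdt~\cite{G05} adds a
precaution against the cause of one of them. We then change the algorithm in
three places and prove the full statement for the revised algorithm: for every
constructive division, in both cases of termination, and with the chain
criterion in force.

The proof is short because the list of leading monomials is always an initial
segment of one sequence, which depends only on the ordering, the division and
the current monomial ideal. A single application of constructivity shows that
this sequence is autoreduced and lies in every involutive basis of that ideal.
Minimality and termination both follow from this fact.

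Several ingredients are borrowed. Proposition~\ref{walk} is the argument
of~\cite[Theorem~4.10]{GB1}, and Proposition~\ref{key} adapts that
of~\cite[Theorem~4.14]{GB1}. The spaces $V_m$ of Section~5 express the usual
$t$-representations~\cite{BW}; Gr\"obner theory was applied to involutive
criteria in~\cite{GB1,AH}. The use of Dickson's lemma follows~\cite{GB2}. All
that we need of these arguments is proved below.

The paper is arranged as follows. Section~2 fixes the definitions, and
Section~3 contains the counterexamples. Section~4 treats monomial ideals. The
revised algorithm and the theorem are in Section~5, and Section~6 concludes.

\section{Background of Involutive Bases}

Let $\R=K[x_1,\ldots,x_n]$ be a polynomial ring over a field, $\M$ its monoid
of monomials, and $\prec$ an admissible ordering. We write $\lm(f)$ and
$\lt(f)$ for the leading monomial and the leading term of $f$, and call one
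polynomial lower than another if its leading monomial is lower. A monomial
ideal is identified with the set of its monomials. For $U\subset\M$ we put
$C(U)=\bigcup_{u\in U}u\M$. The definitions below are those of~\cite{GB1,GB2}.

\begin{definition}{\em
An {\em involutive division} $L$ splits the variables, for every finite
$U\subset\M$ and every $u\in U$, into {\em multiplicative} ones, generating a
monoid $L(u,U)$, and {\em non-multiplicative} ones, forming a set $NM_L(u,U)$.
For $u,v\in U$ it is required that
\begin{itemize}
\item[(A)] if $uL(u,U)$ meets $vL(v,U)$, then $u\in vL(v,U)$ or $v\in uL(u,U)$;
\item[(B)] if $v\in uL(u,U)$, then $L(v,U)\subseteq L(u,U)$;
\item[(C)] if $u\in U'\subseteq U$, then $L(u,U)\subseteq L(u,U')$.
\end{itemize}}
\end{definition}

If $w\in uL(u,U)$, then $u$ is an {\em $L$-divisor} of $w$ in $U$, written
$u|_Lw$. We put $C_L(U)=\bigcup_{u\in U}uL(u,U)$. The set $U$ is
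{\em $L$-autoreduced} if no monomial has two $L$-divisors in it. A product
$u\cdot x$ with $u\in U$ and $x\in NM_L(u,U)$ is a {\em non-multiplicative
prolongation} for $U$.

\begin{definition}{\em
The division $L$ is
\begin{itemize}
\item {\em noetherian} if every finite $U$ lies in a finite $W$ with
$C_L(W)=C(U)$;
\item {\em continuous} if, for finite $U$, there are no repetitions in any
sequence $u_1,\ldots,u_k\in U$ such that $u_{i+1}|_L\,u_i\cdot y_i$ with
$y_i\in NM_L(u_i,U)$ for all $i<k$;
\item {\em constructive} if it is continuous and has the following property.
Let $m\notin C_L(U)$ be a non-multiplicative prolongation for $U$, and let all
non-multiplicative prolongations properly dividing $m$ lie in $C_L(U)$. Then
$m\notin wL(w,U\cup\{w\})$ for all $w\in C_L(U)$.
\end{itemize}}
\end{definition}

Let $G$ be a finite set of nonzero polynomials with distinct leading
monomials, and let $U=\lm(G)$. Variables are classified for $f\in G$ as they
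are for $\lm(f)\in U$. A {\em multiplicative product} is a polynomial $tf$
with $f\in G$ and $t\in L(\lm(f),U)$. The {\em $L$-normal form} $NF_L(g,G)$ is
obtained from $g$ by cancelling monomials with scalar multiples of such
products until no monomial in $C_L(U)$ is left.

\begin{definition}{\em
The set $G$ is {\em $L$-autoreduced} if $U$ is $L$-autoreduced and no
non-leading monomial of an element of $G$ lies in $C_L(U)$. Such a set is an
{\em involutive basis} of an ideal $I\supseteq G$ if $C_L(U)=\lm(I)$, or,
equivalently, if all elements of $I$ have $L$-normal form zero. It is
{\em minimal} if $U$ is contained in every involutive basis of the monomial
ideal $\lm(I)$.}
\end{definition}

Two particular divisions occur in the examples. For {\em Janet division},
$x_i$ is multiplicative for $u$ if $\deg_i(u)$ is maximal among the elements
of $U$ that agree with $u$ in the exponents of $x_1,\ldots,x_{i-1}$. For
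{\em Pommaret division}, $x_i$ is multiplicative for $u$ if $u$ involves no
$x_j$ with $j>i$. Both are constructive, and Janet division is
noetherian~\cite{GB1}.

\section{Examples of Incorrect Output}

We recall how algorithm {\bf MinimalInvolutiveBasis} of~\cite{GB2} works. It
keeps two sets $T$ and $Q$ of triples $(g,u,P)$. Here $g$ is a polynomial, $u$
is the leading monomial of its ancestor, and $P$ is the set of variables by
which $g$ has already been prolonged. The polynomials of $T$ form the set $G$.
By definition, $Criterion(g,u,T)$ is true if some $(f,v,D)\in T$ satisfies
\begin{equation}
\lm(f)|_L\lm(g),\qquad \lcm(u,v)\prec\lm(g). \label{crit}
\end{equation}

To {\em process} $(g,u,P)$ one sets $h=0$ if the criterion is true, and
$h=NF_L(g,G)$ otherwise. If $h\neq0$ and $\lm(h)=\lm(g)$, then $(h,u,P)$ is
added to $T$. If $h\ne0$ and $\lm(h)\prec\lm(g)$, then $(h,\lm(h),\emptyset)$
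is added to $T$, and all triples higher than $h$ are moved from $T$ to $Q$.

The input is autoreduced and turned into triples $(f,\lm(f),\emptyset)$. The
lowest of them is put into $T$ and the others into $Q$. Then two loops
alternate until both have nothing to do.\footnote{We read the exit condition
$Q\neq\emptyset$ in line 30 of the printed algorithm as a misprint for
$Q=\emptyset$. We attach lines 17--18 and 27--28 to the {\bf else}-branches,
as they are indented. Examples~\ref{ex1} and~\ref{ex2} also fail if these
lines are executed for every $h\ne0$.}
\begin{itemize}
\item The {\em upper loop} removes and processes the triples of $Q$, lowest
first, until one of them gives $h\neq0$.
\item The {\em lower loop} runs while there are $(g,u,P)\in T$ and a
non-multiplicative variable $x\notin P$ with $g\cdot x$ lower than everything
in $Q$. It takes the lowest such prolongation, adds $x$ to $P$, and processes
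$(g\cdot x,u,\emptyset)$.
\end{itemize}

In all three examples the input is autoreduced and the ordering is degree
reverse lexicographical, so that
$$z\prec y\prec x\prec z^2\prec yz\prec xz\prec y^2\prec xy\prec x^2\prec\cdots.$$

\begin{example}\label{ex1}{\em
{\em The output need not be minimal.} Take Janet division and
$F=\{z,\ y^4,\ xy^3-y^2\}$. Since $y^3=x\cdot y^4-y(xy^3-y^2)$, we have
$\Id(F)=\Id(z,y^2)$. This ideal has the Janet basis $\{z,yz,y^2\}$.

Starting from $G=\{z\}$, the upper loop adds $y^4$, and the lower loop adds
$yz$, $y^2z$, $y^3z$. The upper loop then adds $xy^3-y^2$. This makes $x$
non-multiplicative for $z$, and the lower loop adds $xz$.

Now $xz$ can leave $G$ only if a lower nonzero normal form appears. The
monomials of $\Id(z,y^2)$ below $xz$ are $z$, $z^2$ and $yz$. Both $z$ and
$yz$ lie in $G$. The variable $z$ stays multiplicative for the monomial $z$,
because no higher power of $z$ can enter $\lm(G)$ while this is so. Hence all
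three monomials remain reducible, and $xz$ stays in $G$ for ever. The output
is therefore not minimal.

The same input defeats algorithm {\bf InvolutiveBasis~I} of~\cite{G05} when
it selects the lowest polynomial at each step.}
\end{example}

\begin{example}\label{ex2}{\em
{\em The output need not be involutive.} Take Janet division and
$F=\{z,\ xy,\ x^2-1\}$. Starting from $G=\{z\}$, the run is as follows.
\begin{center}
\begin{tabular}{|c|c|c|l|}\hline\hline
loop & processed & $h$ & $G$ afterwards\\ \hline
upper & $xy$ & $xy$ & $z,\ xy$\\
lower & $z\cdot x$ & $xz$ & $z,\ xy,\ xz$\\
upper & $x^2-1$ & $x^2-1$ & $z,\ xy,\ xz,\ x^2-1$\\
lower & $xz\cdot y,\ \ xz\cdot x$ & $0$ & unchanged\\
lower & $xy\cdot x$ & $y$ & $z,\ y$\\
lower & $z\cdot y$ & $0$ & unchanged\\
upper & $xz,\ \ xy$ & $0$ & unchanged\\
upper & $x^2-1$ & $x^2-1$ & $z,\ y,\ x^2-1$\\
lower & $y\cdot x$ & $xy$ & $z,\ y,\ x^2-1,\ xy$\\
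lower & $xy\cdot x$ & $0$ & unchanged\\ \hline\hline
\end{tabular}
\end{center}
In the fifth row the criterion is false, as $\lcm(xy,x^2)=x^2y$. In the
seventh row $xz$ is discarded, because $x$ is multiplicative for $z$ at that
moment. Later $x$ becomes non-multiplicative again, but it has been in the set
$P$ of $z$ since the second row. So $xz$ is never restored, and it has no
Janet divisor in the output.}
\end{example}

\begin{example}\label{ex3}{\em
{\em The output need not be autoreduced.} Take Pommaret division in $K[x,y]$
and $F=\{y^2,\ x^2y,\ x^3-1\}$. The ideal has the finite Pommaret basis
$\{y,xy,x^2y,x^3-1\}$.

The set $G=\{y^2\}$ is enlarged by $x^2y$, $xy^2$ and $x^3-1$ in turn. Then
$xy^2\cdot x$ gives $h=0$, and $x^2y\cdot x$ gives $h=y$, which sends all four
earlier elements to $Q$. The prolongation $y\cdot x$ must wait, since it is
higher than $y^2$. The upper loop discards $y^2$ and goes straight on to
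$xy^2$, which is irreducible and enters $G$. Only then is $xy$ added. The
output is $\{y,xy,xy^2,x^2y,x^3-1\}$, in which $xy$ is a Pommaret divisor of
$xy^2$.}
\end{example}

\section{Minimal Bases of Monomial Ideals}

From now on $L$ is a constructive division.

\begin{proposition}\label{walk}
Let $u_1\in U$ divide $w$, and let every non-multiplicative prolongation for
$U$ that divides $w$ lie in $C_L(U)$. Then there are $u_2,\ldots,u_k\in U$ and
$y_i\in NM_L(u_i,U)$ such that
$$u_i\cdot y_i\,|\,w,\quad u_{i+1}|_L\,u_i\cdot y_i\quad(i<k),\qquad u_k|_Lw.$$
\end{proposition}

\begin{proof}
If $u_i$ divides $w$ but not involutively, then $w/u_i$ contains a variable
$y_i\in NM_L(u_i,U)$. Let $u_{i+1}$ be an $L$-divisor of $u_i\cdot y_i$. By
continuity no element is repeated, so the process stops.
\end{proof}

\begin{definition}{\em
A sequence $u_1,\ldots,u_k$ is {\em normal} for a monomial ideal $J$ if each
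$u_i$ is the lowest monomial in $J\setminus C_L(\{u_1,\ldots,u_{i-1}\})$.}
\end{definition}

The terms of a normal sequence are distinct, but they need not increase. For
Janet division and the ideal of Example~\ref{ex1} the longest normal sequence
is $z,\ y^2,\ yz$.

\begin{proposition}\label{key}
Let $U$ be the set of terms of a normal sequence for $J$. Then $U$ is
$L$-autoreduced, and $U\subseteq W$ for every finite $W$ with $C_L(W)=J$.
\end{proposition}

\begin{proof}
Let $m$ be a term and $U'$ the set of earlier terms. We claim that, if
$U'\subseteq W\subseteq J$, then $m$ has no $L$-divisor $w\neq m$ in $W$.

Suppose it has. Every proper divisor of $m$ in $J$ is lower than $m$, and so
lies in $C_L(U')$. In particular $w\in C_L(U')$, whence
$m\in C(U')\setminus C_L(U')$. By Proposition~\ref{walk}, some
non-multiplicative prolongation for $U'$ divides $m$ and lies outside
$C_L(U')$. It cannot be a proper divisor, so it is $m$. Constructivity now
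gives $m\notin wL(w,U'\cup\{w\})$, and by (C) this set contains $wL(w,W)$.
This contradiction proves the claim.

For $W=U$ the claim and (A) show that $U$ is $L$-autoreduced. If $C_L(W)=J$,
then each term has an $L$-divisor in $W$, so by the claim and induction each
term lies in $W$.
\end{proof}

If $L(u,U)$ does not depend on $U$, infinite bases $W$ make sense, and the
same proof covers them.

\section{Minimal Bases of Polynomial Ideals}

We keep the triples, the criterion~(\ref{crit}) and the normal form, and make
three changes, one for each example of Section~3.
\begin{enumerate}
\item $T$ is a list in the order of insertion. When a triple is moved to $Q$,
so are all triples inserted after it.
\item $P$ holds pairs $(x,f)$, where $f$ is the element that cancelled the
leading term of the prolongation by $x$. The pair excuses that prolongation
only while $f$ is its involutive divisor in $G$.
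\item The two loops are merged, so that the lowest pending polynomial is
always processed first.
\end{enumerate}
As before, $G$ is the set of polynomials in $T$. The {\em candidates} are the
triples in $Q$, together with the triples $(p\cdot x,u,\emptyset)$ such that
$(p,u,D)\in T$, the variable $x$ is non-multiplicative for $p$, and $D$
contains no pair $(x,f)$ with $f\in G$ and $\lm(f)|_L\lm(p\cdot x)$.

\begin{tabbing}
\quad\=00\quad\=\quad\ \=\quad\ \=\kill
\>Algorithm {\bf RevisedMinimalInvolutiveBasis:}\\[1mm]
\>{\bf Input:} $F$, a finite set of nonzero polynomials\\
\>{\bf Output:} $G$, a minimal involutive basis of $\Id(F)$\\[1mm]
\>1\>$T:=$ empty list;\ \ $Q:=\{(f,\lm(f),\emptyset)\mid f\in F\}$\\
\>2\>{\bf while} there is a candidate {\bf do}\\
\>3\>\>{\bf choose} a candidate $(g,u,P)$ with the lowest $\lm(g)$\\
\>4\>\>{\bf if} $Criterion(g,u,T)$ {\bf then} $h:=0$ {\bf else} $h:=NF_L(g,G)$\\
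\>5\>\>{\bf if} the candidate comes from $Q$ {\bf then} delete it from $Q$\\
\>6\>\>{\bf else} ($g=p\cdot x$ with $(p,u,D)\in T$) add $(x,f)$ to $D$, where\\
\>\>\>\>$f\in G$ and $\lm(f)|_L\lm(g)$, or $f=h$ if $G$ has no such element\\
\>7\>\>{\bf if} $h\ne0$ and $\lm(h)=\lm(g)$ {\bf then} append $(h,u,P)$ to $T$\\
\>8\>\>{\bf if} $h\ne0$ and $\lm(h)\prec\lm(g)$ {\bf then}\\
\>9\>\>\>move to $Q$ the first triple of $T$ higher than $h$, if any,\\
\>\>\>\>\quad together with all triples after it\\
\>10\>\>\>append $(h,\lm(h),\emptyset)$ to $T$\\
\>11\>{\bf end}
\end{tabbing}

A pass of the loop that executes lines 9--10 will be called a {\em drop}.
Between passes, let $U=\lm(G)$, let $H$ be the set of polynomials in $T$ and
$Q$, and put
$$J=C(\lm(H)),\qquad
V_m=\mathrm{span}_K\{\,tp\mid p\in H,\ t\in\M,\ t\,\lm(p)\prec m\,\}.$$
We allow $m=\infty$, higher than all monomials, so that $V_\infty=\Id(H)$.
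Write $p\rhd f$ if
$$\lm(f)\,|\,\lm(p)\quad\mbox{and}\quad
p\equiv\frac{\lt(p)}{\lt(f)}\,f\pmod{V_{\lm(p)}}.$$
Since $tV_m\subseteq V_{tm}$, this relation is transitive. Also $tp\rhd p$ for
every monomial $t$.

\begin{definition}{\em
A state of the algorithm is {\em regular} if the following hold.
\begin{itemize}
\item[(R1)] $\Id(H)=\Id(F)$, and no pass so far has removed anything from $J$
or from any $V_m$.
\item[(R2)] For each triple $(g,u,P)$ in $T$ or $Q$ we have $g\cdot x\rhd f$
for all $(x,f)\in P$, and $g\rhd a$ for some present or former element $a$ of
$H$ with $\lm(a)=u$.
\item[(R3)] The leading monomials in $T$, in their order, form a normal
sequence for $J$. No non-leading monomial of an element of $G$ lies in $J$.
\end{itemize}}
\end{definition}

The initial state is regular. In a regular state $U$ is $L$-autoreduced by
Proposition~\ref{key}, so distinct multiplicative products have distinct
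leading monomials.

\begin{proposition}\label{below}
Let the state be regular, and let no candidate be lower than
$m\in\M\cup\{\infty\}$. Then
\begin{itemize}
\item[(i)] every monomial of $J$ lower than $m$ lies in $C_L(U)$;
\item[(ii)] every nonzero $p\in V_m$ is a linear combination of multiplicative
products not higher than $p$. In particular $\lm(p)\in C_L(U)$, and $p\in V_w$
for all $w\succ\lm(p)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $w=t\,\lm(p_1)\prec m$ with $p_1\in H$. As the triples of $Q$ are
candidates, $p_1\in G$. A non-multiplicative prolongation $q\cdot x$ with
$q\in G$ and $\lm(q\cdot x)\,|\,w$ is not a candidate. Hence its leading
monomial has an $L$-divisor $\lm(f)$, necessarily unique, and
$q\cdot x\rhd f$ by (R2).

Proposition~\ref{walk} therefore gives $p_1,\ldots,p_k\in G$ with
$\lm(p_k)|_Lw$ and with $p_i\cdot y_i\rhd p_{i+1}$ for $i<k$, where
$\lm(p_i\cdot y_i)\,|\,w$. This proves (i). It also shows that the products
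$(w/\lt(p_i))\,p_i$ are all congruent modulo $V_w$. So $tp_1$ is congruent
modulo $V_w$ to a scalar multiple of a multiplicative product with leading
monomial $w$. By induction on $w$, the space $V_m$ is spanned by
multiplicative products. Their leading monomials are distinct and cannot
cancel, which gives (ii).
\end{proof}

\begin{proposition}\label{step}
Every pass takes a regular state to a regular state. A drop strictly enlarges
$J$, and any other pass leaves $J$ unchanged.
\end{proposition}

\begin{proof}
Let $(g,u,P)$ be the chosen candidate, and apply Proposition~\ref{below} with
$m=\lm(g)$. The candidate has the properties in (R2) even when it is a
prolongation, because $p\cdot x\rhd p$. We first show that
\begin{equation}\label{star}
\begin{array}{l}
g-h\mbox{ is a linear combination of multiplicative products not}\\
\mbox{higher than $g$, and no monomial of $h$ lies in $C_L(U)$.}
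\end{array}
\end{equation}
This is clear if $h$ is the normal form. Suppose instead that
$(f,v,D)\in T$ satisfies~(\ref{crit}). Take $g\rhd a$ and $f\rhd b$ as in
(R2), and let $l=\lcm(u,v)$, so that $l\,|\,m$ and $l\prec m$. The polynomial
$(l/\lt(a))\,a-(l/\lt(b))\,b$ lies in $V_m$ by (R1), and all its monomials are
lower than $l$. By Proposition~\ref{below}(ii) it lies in $V_l$. Multiplying
it by $\lt(g)/l$, we obtain the middle congruence in
$$g\equiv\frac{\lt(g)}{\lt(a)}\,a\equiv\frac{\lt(g)}{\lt(b)}\,b
\equiv\frac{\lt(g)}{\lt(f)}\,f\pmod{V_m}.$$
As $\lm(f)|_Lm$, Proposition~\ref{below}(ii) gives~(\ref{star}) with $h=0$.

{\em Condition} (R1). Only $g$ can leave $H$. By~(\ref{star}) it is a
combination of multiples, not higher than $g$, of polynomials that are in $H$
after the pass. So nothing is removed from $J$ or from any $V_w$. Only $h$ can
enter $H$, and $h\in\Id(F)$.

{\em Condition} (R2). All earlier relations $\rhd$ persist, by (R1). If
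$\lm(f)|_Lm$ for some $f\in G$, then $h$ is zero or lower than $g$. Thus $h$
lies in the new $V_m$, and~(\ref{star}) gives $g\rhd f$. Otherwise
$g-h\in V_m$, so $g\rhd h$, $h\rhd g$, and $h\cdot x\rhd g\cdot x$ for every
variable $x$. This justifies the pair added in line 6 and the triple added in
line 7. For the triple added in line 10 take $a=h$.

{\em Condition} (R3). By~(\ref{star}) and Proposition~\ref{below}(i), the
monomials of $h$ lower than $m$ are outside $J$. If $h=0$, then $G$ and $J$ do
not change. If $\lm(h)=m$, then $J$ does not change, and $m$ is the lowest
monomial of $J\setminus C_L(U)$, that is, the next term of the normal
sequence.

In a drop, $s=\lm(h)$ is outside $J$. So $J$ is replaced by the larger ideal
$J'=J\cup s\M$, which agrees with $J$ below $s$. The triples kept in line 9
form an initial segment of $T$ and are lower than $s$. Hence their leading
monomials, whose set we call $U'$, form a normal sequence for $J'$ as well.
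Their non-leading monomials, like those of $h$, are outside $J'$.

It remains to see that $s$ is the next term. We have $s\notin C_L(U')$, since
$C_L(U')\subseteq J$. If a triple was moved, the lowest monomial of
$J\setminus C_L(U')$ is the leading monomial of the first one moved, and this
is higher than $s$. If none was moved, then $U'=U$, and $J\setminus C_L(U')$
has no monomial below $m$. In both cases $s$ is the lowest monomial of
$J'\setminus C_L(U')$.
\end{proof}

\begin{theorem}\label{main}
Let $F\subset\R\setminus\{0\}$ be finite and $L$ constructive. Suppose that
$L$ is noetherian, or that $\prec$ is degree compatible and $\Id(F)$ has a
finite involutive basis. Then algorithm {\bf RevisedMinimalInvolutiveBasis}
terminates, and its output is a minimal involutive basis of $\Id(F)$.
\end{theorem}

\begin{proof}
All states are regular by Proposition~\ref{step}.

{\em Correctness.} At the end there are no candidates, so
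Proposition~\ref{below} applies with $m=\infty$ and gives
$C_L(U)=J=\lm(\Id(F))$. By (R3) and Proposition~\ref{key}, the set $G$ is
$L$-autoreduced, and $U$ lies in every involutive basis of $J$.

{\em Termination.} Suppose the run is infinite. By Dickson's lemma there are
finitely many drops, and after them $J$ is constant and $T$ never shrinks. A
pass with $h=0$ disposes of one of the finitely many candidates and creates
none. So line 7 is executed infinitely often, and $J$ has normal sequences of
every length. By Proposition~\ref{key}, no finite set $W$ satisfies
$C_L(W)=J$. This is impossible if $L$ is noetherian.

Now let $\prec$ be degree compatible, so that each monomial has finitely many
lower ones. The leading monomials appended after the drops are distinct, hence
unbounded. By (R1), a nonzero $p\in\Id(F)$ lies in one fixed $V_w$ at all
times. At a late pass with $\lm(g)\succ w$, Proposition~\ref{below}(ii) gives
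$\lm(p)\in J$. Thus $J=\lm(\Id(F))$. The leading monomials of a finite
involutive basis of $\Id(F)$ then form a set $W$ with $C_L(W)=J$, a
contradiction.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, the ideal $\Id(F)$ has exactly one
monic minimal involutive basis.
\end{corollary}

\begin{proof}
Existence follows from the theorem. For uniqueness we argue as in~\cite{GB2}.
Two minimal bases have the same leading monomials. The difference of two monic
elements with a common leading monomial lies in $\Id(F)$ and has no monomial
in $\lm(\Id(F))$, so it is zero.
\end{proof}

\begin{example}{\em
(Continuation of Example~\ref{ex1}.) The revised algorithm also inserts $xz$.
Its first drop produces $y^3$ and cuts the list at the second entry, $y^4$.
This sends $xz$ to $Q$, although $xz\prec y^3$, and there it is reduced to
zero. A second drop produces the leading monomial $y^2$. The final list of
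leading monomials is $z,\ y^2,\ yz$.}
\end{example}

\section{Conclusion}

Theorem~5.7 of~\cite{GB2} is false for the printed algorithm and true, in its
stated generality, for the revised one. None of the three changes can simply
be omitted, since each example of Section~3 still fails when only the other
two are made.

The first change is the essential one for minimality. A prolongation can be
forced into the basis by a higher element that later proves redundant, so the
order of insertion, and not the monomial ordering alone, must decide what is
kept. The second change is related to the precaution in~\cite{G05}, where
variables that have become multiplicative are deleted from $P$. We have not
determined whether that precaution could replace our pairs $(x,f)$ for every
constructive division.

The revised algorithm may move more triples to $Q$ than the original one, and
it treats a prolongation again when its involutive divisor has changed. We
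make no claim about running times.

\end{document}
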